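\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Local boundedness under parabolic $(p,q)$-growth]{Local boundedness of
weak solutions to parabolic equations with $(p,q)$-growth:\\ the optimal range
of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
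\subjclass[2020]{35B65, 35K59, 35K92, 49N60}
\keywords{local boundedness, non-standard growth, De Giorgi iteration}

\begin{abstract}
We determine the exponents for which all finite energy solutions of
$$
\partial_t u-\nabla\cdot D_\xi f(x,\nabla u)=0,\qquad
|\xi|^p\lesssim f(x,\xi)\lesssim 1+|\xi|^q,
$$
are locally bounded. Here, $f$ is convex and doubling in $\xi$ and only
measurable in $x\in\R^n$. Boundedness holds if and only if
$p\ge\frac{2n}{n+2}$ and $q\le p\frac{n+1}{n-1}$. If $f$ may also depend on
time, the previously known bound $q\le p\frac{n+2}{n}$ cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with scalar evolution equations of the form
\begin{equation}\label{model}
\partial_t u-\nabla\cdot D_\xi f(x,\nabla u)=0
\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open and bounded, $n\ge2$, and the convex integrand
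$f$ lies between $|\xi|^p$ and $1+|\xi|^q$, up to constants, for some
$1<p\le q$. Such integrands describe media whose conductivity obeys different
power laws in different directions or at different places. Typical examples are
$|\xi'|^p+|\xi_n|^q$ and $|\xi|^p+a(x)|\xi|^q$. We ask how far $q$ may exceed $p$
before solutions of finite energy cease to be locally bounded.

For stationary solutions the answer is known. The examples of Giaquinta
\cite{Gia} and Marcellini \cite{Ma} show that minimizers can be unbounded if
$\frac1p-\frac1q>\frac1{n-1}$. Boundedness for $\frac1p-\frac1q\le\frac1n$ goes
back to \cite{FuSb,MoNa}. The remaining gap was closed by Hirsch and Sch\"affner
\cite{HiSc}. Following Bella and Sch\"affner \cite{BeSc1}, they let the cut-off
function vary only across well-chosen spheres, which lowers the dimension in
Sobolev's inequality by one.

The parabolic picture is much less complete. For $q=p$ the natural restriction
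is $p\ge\frac{2n}{n+2}$, see \cite{DiB} and, for the case of equality,
\cite{BDGL}. For $q>p$, Singer \cite{Si} proved the boundedness of parabolic
minimizers and of variational solutions in the sense of \cite{BDM} when
\begin{equation}\label{old}
q\le p\,\frac{n+2}{n},
\end{equation}
which is the exponent of the parabolic Sobolev inequality. Anisotropic equations
are treated in \cite{DMV,YuLi}, and degenerate coefficients in the recent work
\cite{GPS}. A gain of one dimension was achieved for linear finite difference
equations in \cite{BeSc2}. To our knowledge, \eqref{old} has remained the best
bound for general $(p,q)$-growth, and the only known counterexamples for
$p\ge\frac{2n}{n+2}$ are the stationary ones. These need $p<n-1$ and a larger
value of $q$.

We close this gap. Under a doubling condition on $f$, as is customary in the
elliptic theory, we show that the exact range for local boundedness is
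\begin{equation}\label{range}
\frac{2n}{n+2}\le p\le q\le p\,\frac{n+1}{n-1}.
\end{equation}
In the plane, for instance, the threshold is $q=3p$ instead of $q=2p$. We also
show that the improvement is lost when $f$ depends on time: in that class,
unbounded solutions appear as soon as \eqref{old} fails.

The proof uses the method of De Giorgi \cite{De}, as do
Singer and Vestberg \cite{SiVe} for the diffusive wave approximation of the
shallow water equations. There, as here, the powers in the energy estimate do
not fit the parabolic Sobolev inequality. In \cite{SiVe} estimates on level sets
are derived from a weak formulation that is mollified in time, and the embedding
is replaced by an argument on slices. We meet two further difficulties.

First, our slices are the hyperplanes $\{x_i=r\}$ rather than time slices.
A bound in $L^\infty(0,T;L^2(\Omega))$ does not restrict to them, and for this
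reason the argument of \cite{HiSc} does not carry over. We obtain a substitute
by keeping the mollification parameter positive. The mollified identity in
\cite{SiVe} contains a nonnegative term that compares the solution with its time
average, and this term is discarded there. A term of this kind controls half a
derivative in time, as in the translation estimate of Alt and Luckhaus
\cite{AlLu}, and such information does restrict to most hyperplanes. To bound it
we pair the flux at one time with the gradient at another. This is where $f$
must be independent of $t$.

Second, we do not know beforehand that $u\in L^q$, and at the endpoint in
\eqref{range} not even a logarithm may be lost. We therefore treat each dyadic
strip of values of $u$ by itself, using a renormalized equation in the spirit of
\cite{BlMu} and a mollification parameter adapted to the strip. The strips are
then added up as in the truncation method for Sobolev inequalities, cf.\
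\cite{BCLS}.

Section \ref{sec:setting} contains the precise assumptions and the results, and
Section \ref{sec:prelim} collects notation and tools. The energy estimates are
derived in Section \ref{sec:energy} and iterated in Section \ref{sec:bounded}.
The counterexamples are constructed in Section \ref{sec:examples}.

\section{Setting and main results}\label{sec:setting}

Let $f\colon\Omega\times\R^n\to(0,\infty)$ be measurable in $x$ and convex in
$\xi$. We assume that for some $L\ge1$,
\begin{equation}\label{f}
L^{-1}(1+|\xi|^p)\le f(x,\xi)\le L(1+|\xi|^q),\qquad
f(x,\pm2\xi)\le Lf(x,\xi).
\end{equation}
The summand $1$ on the left is only a normalization, since adding a constant to
$f$ does not change \eqref{model}. Our proof applies to the more general
equation
\begin{equation}\label{eq}
\partial_tu-\nabla\cdot A(x,t,u,\nabla u)=0\quad\text{in }\Omega_T,
\end{equation}
where $A$ is a Carath\'eodory vector field such that, for all
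$\xi,\tilde\xi\in\R^n$,
\begin{equation}\label{A}
A(x,t,u,\xi)\cdot\xi\ge L^{-1}f(x,\xi)-L,\qquad
|A(x,t,u,\xi)\cdot\tilde\xi|\le L\big(f(x,\xi)+f(x,\tilde\xi)\big).
\end{equation}
If $f$ is differentiable in $\xi$, then $A=D_\xi f$ satisfies \eqref{A}. Indeed,
convexity gives $D_\xi f(x,\xi)\cdot\xi\ge f(x,\xi)-f(x,0)$ and
$\pm D_\xi f(x,\xi)\cdot\tilde\xi\le f(x,\xi\pm\tilde\xi)
\le\frac12f(x,2\xi)+\frac12f(x,\pm2\tilde\xi)$.

\begin{defin}\label{def}
A function $\varphi\in L^2(\Omega_T)\cap L^p(0,T;W^{1,p}(\Omega))$ has
\emph{finite energy} if $f(x,\nabla\varphi)\in L^1(\Omega_T)$. It is
\emph{admissible} if, in addition, it has compact support in $\Omega_T$ and
$\partial_t\varphi\in L^2(\Omega_T)$. A \emph{weak solution} to \eqref{eq} is a
function $u$ of finite energy with
\begin{equation}\label{weak}
\iint_{\Omega_T}A(x,t,u,\nabla u)\cdot\nabla\varphi-u\,\partial_t\varphi\d x\d t=0
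\end{equation}
for all admissible $\varphi$.
\end{defin}

For $A=D_\xi f$ these are exactly the parabolic minimizers with respect to
admissible variations. If $f$ does not depend on $x$, it suffices to require
\eqref{weak} for $\varphi\in C_0^\infty(\Omega_T)$, by mollification and Jensen's
inequality. In general the Lavrentiev phenomenon may occur, and we ask for the
full class of variations, as one does for minimizers in the elliptic theory.

For $z_o=(x_o,t_o)$ we write $K_R(x_o):=x_o+(-R,R)^n$ and
$Q_R(z_o):=K_R(x_o)\times(t_o-R,t_o+R)$. Our main result reads as follows.

\begin{theo}\label{thm:main}
Let $n\ge2$ and $p>1$, and assume \eqref{range}, \eqref{f} and \eqref{A}. Then
every weak solution $u$ to \eqref{eq} is locally bounded. More precisely, there
are $\epsilon,\kappa>0$, depending only on $n$, $p$ and $L$, with the following
property. If $Q_R(z_o)\Subset\Omega_T$, $R\le1$, $k\in\R$ and
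\begin{equation}\label{small}
\iint_{Q_R(z_o)\cap\{u>k\}}f(x,\nabla u)+(u-k)^2+(u-k)^p\d x\d t\le\epsilon R^\kappa,
\end{equation}
then $u\le k+1$ a.e.\ in $Q_{R/2}(z_o)$.
\end{theo}

The upper bound on $q$ is optimal already for an autonomous equation. The next
theorem also shows that the condition $\max_i p_i\le\bar p\,\frac{n+2}{n}$ from
the anisotropic theory \cite{DMV,YuLi} cannot be relaxed.

\begin{theo}\label{thm:ortho}
Let $1<p_1\le\dots\le p_n$, let $\bar p$ be their harmonic mean, and suppose that
$p_n>\max\{2,\bar p\,\frac{n+2}{n}\}$. Then
\begin{equation}\label{ortho}
\partial_tu-\sum_{i=1}^n\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=0
\end{equation}
has a weak solution in $(-1,1)^n\times(0,2)$, with respect to
$f(\xi)=1+\sum_i|\xi_i|^{p_i}/p_i$, that is not locally bounded.
\end{theo}

\begin{cor}\label{cor}
Let $n\ge2$ and $1<p\le q$. All weak solutions to all equations \eqref{model}
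subject to \eqref{f} are locally bounded if and only if \eqref{range} holds.
\end{cor}

In \eqref{A} the vector field may depend on time in a measurable way, but the
function $f$ that governs its anisotropy may not. This restriction is essential.

\begin{theo}\label{thm:time}
Let $n\ge2$, $p>1$ and $q>\max\{2,p\frac{n+2}{n}\}$. There is an integrand
$f(x,t,\xi)$ that is measurable in $(x,t)$, is convex and $C^1$ in $\xi$, and
satisfies \eqref{f} uniformly in $t$, such that
$\partial_tu-\nabla\cdot D_\xi f(x,t,\nabla u)=0$ has a weak solution in
$(-1,1)^n\times(0,2)$ that is not locally bounded.
\end{theo}

Here Definition \ref{def} is read with $f(x,t,\xi)$ in place of $f(x,\xi)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Condition \eqref{f} persists, with $2L$ in place of $L$, when $q$ is increased.
In Sections \ref{sec:prelim}--\ref{sec:bounded} we may therefore fix
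\begin{equation}\label{exponents}
d:=n-1,\qquad q=p+\frac{2p}{d},\qquad p_\#:=p\,\frac{n+2}{n},
\qquad\text{so that}\quad q>p_\#\ge2.
\end{equation}
We write $q'=q/(q-1)$, and $c$ denotes constants that depend only on $n$, $p$
and $L$. Given a weak solution $u$, we abbreviate
$$
A(x,t):=A(x,t,u,\nabla u),\qquad e(x,t):=f(x,\nabla u(x,t)).
$$
Choosing $\tilde\xi$ in \eqref{A} parallel to $A$ with $|\tilde\xi|^q=e$, and
then $\tilde\xi=\nabla u(x,s)$, we find
\begin{gather}
1+|\nabla u|^p+|A|^{q'}\le c\,e,\label{Ae}\\
|A(x,t)\cdot\nabla u(x,s)|\le L\big(e(x,t)+e(x,s)\big).\label{twotimes}
\end{gather}
By convexity and \eqref{f}, for every $M$ there is $c_M$ such that
\begin{equation}\label{linear}
f(x,\alpha\xi+\beta\tilde\xi)\le c_M\big(f(x,\xi)+f(x,\tilde\xi)\big)
\qquad\text{if }|\alpha|,|\beta|\le M.
\end{equation}
For $h>0$ we use the time differences and Steklov averages
$$
\Delta_hw(t):=w(t+h)-w(t),\qquad
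[w]_h(t):=\frac1h\int_t^{t+h}w\d s,\qquad
[w]_{\bar h}(t):=\frac1h\int_{t-h}^{t}w\d s .
$$
Since $f$ is independent of $t$, Jensen's inequality shows that these averages
preserve finite energy.

\subsection{Auxiliary tools}
We recall two iteration lemmas, see \cite[Lemmas 6.1 and 7.1]{Giu}.

\begin{lem}\label{lem:absorb}
Let $m\colon[a,b]\to[0,\infty)$ be bounded, and let $B\ge0$, $\kappa>0$. If
$m(\sigma)\le\frac12m(\sigma')+B(\sigma-\sigma')^{-\kappa}$ whenever
$a\le\sigma'<\sigma\le b$, then $m(b)\le c(\kappa)B(b-a)^{-\kappa}$.
\end{lem}

\begin{lem}\label{lem:fast}
Let $Y_j\ge0$ satisfy $Y_{j+1}\le Cb^jY_j^{1+\vartheta}$ with $C,b>1$ and
$\vartheta>0$. If $Y_0\le C^{-1/\vartheta}b^{-1/\vartheta^2}$, then $Y_j\to0$.
\end{lem}

We also need the embedding \cite[Chapter I, Proposition 3.1]{DiB}: for a cube
$K$, an interval $I$ and $w\in L^\infty(I;L^2(K))\cap L^p(I;W_0^{1,p}(K))$,
\begin{equation}\label{embedding}
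\iint_{K\times I}|w|^{p_\#}\d x\d t\le
c\Big[\esssup_{t\in I}\int_Kw^2\d x\Big]^{\frac pn}
\iint_{K\times I}|\nabla w|^p\d x\d t .
\end{equation}

The next lemma takes the place of \eqref{embedding} on hyperplanes. Since
$q>p/d$, we have $1/q'>1-d/p$, and we can fix a number $\mu=\mu(n,p)$ with
\begin{equation}\label{mu}
\mu>q',\qquad \frac1\mu>1-\frac dp .
\end{equation}
For a measurable function $V\colon\R^d\times\R\to[0,1]$ with bounded support and
spatial gradient in $L^p$ we set
$$
Z[V]:=\|\nabla V\|_{L^p(\R^{d+1})}^p+
\int_0^\infty\frac{\|\Delta_sV\|^2_{L^2(\R^{d+1})}}{s^{1/2}+s^\mu}\,\frac{\mathrm{d}s}{s}.
$$

\begin{lem}\label{lem:slice}
There is $\theta=\theta(n,p)>0$ such that $Z[V]\le1$ implies
$|\{V>\frac12\}|\le c\,Z[V]^{1+\theta}$.
\end{lem}

\begin{proof}
Write $Z=Z[V]$ and $m(\sigma):=|\{V>\sigma\}|$. Let
$\frac14\le\sigma'<\sigma\le\frac12$ and $\gamma:=\sigma-\sigma'$, and assume
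$m':=m(\sigma')>0$. The truncation $U:=\min\{(V-\sigma')_+,\gamma\}$ satisfies
$Z[U]\le Z$. Given $h>0$, choose $r$ so that the ball $B_r\subset\R^d$ has measure
$2m'/h$. Let $U_1:=[U]_h$, and let $U_2(y,t)$ be the mean value of $U_1(\cdot,t)$
over $B_r(y)$. Then
$$
U_2\le\frac{\gamma m'}{h|B_r|}=\frac\gamma2,
$$
whereas $U=\gamma$ on $\{V>\sigma\}$. At each point of this set, one of
$|U-U_1|$ and $|U_1-U_2|$ is thus at least $\gamma/4$. Moreover,
$$
\|U-U_1\|_{L^2}^2\le\frac1h\int_0^h\|\Delta_sU\|_{L^2}^2\d s\le(h^{1/2}+h^\mu)Z,
\qquad
\|U_1-U_2\|_{L^p}^p\le r^pZ .
$$
Chebyshev's inequality gives
$$
m(\sigma)\le c\,\gamma^{-\max\{2,p\}}Z\big[h^{1/2}+h^\mu+(m'/h)^{p/d}\big].
$$
By \eqref{mu} there is $\beta$ with $\max\{0,1-d/p\}<\beta<1/\mu$. We take
$h=(m')^\beta$. The bracket then consists of three powers of $m'$ whose exponents
$\beta/2$, $\beta\mu$ and $(1-\beta)p/d$ all lie in $(0,1)$. Let $\theta$ be the
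smallest of them. Since $Z\le1$ and $\frac1{1-\theta}\ge1+\theta$, Young's
inequality yields
$$
m(\sigma)\le\tfrac12m(\sigma')+c\,(\sigma-\sigma')^{-\kappa}Z^{1+\theta}
$$
for some $\kappa=\kappa(n,p)$. This is also true if $m'=0$, and Lemma
\ref{lem:absorb} gives the claim.
\end{proof}

\subsection{Mollified weak formulation}
Let $\phi$ be bounded, of finite energy and compactly supported in $\Omega_T$.
For small $h$ the function $[\phi]_{\bar h}$ is admissible. Inserting it into
\eqref{weak} and using Fubini's theorem, which \eqref{A} permits, we obtain
\begin{equation}\label{mollified}
\iint_{\Omega_T}\partial_t[u]_h\,\phi+[A]_h\cdot\nabla\phi\d x\d t=0 .
\end{equation}
This leads to a renormalized form of the equation.

\begin{lem}\label{lem:renorm}
Let $S\in C^1(\R)$ be such that $S'$ is bounded and Lipschitz, and $S''$ exists
and is continuous outside a finite set. Then every bounded admissible $\varphi$
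satisfies
\begin{equation}\label{renorm}
\iint_{\Omega_T}-S(u)\partial_t\varphi+S'(u)A\cdot\nabla\varphi
+S''(u)(A\cdot\nabla u)\varphi\d x\d t=0 .
\end{equation}
\end{lem}

\begin{proof}
We set $S''=0$ on the exceptional set. By \eqref{linear} we may take
$\phi=S'([u]_h)\varphi$ in \eqref{mollified}. The first term becomes
$-\iint S([u]_h)\partial_t\varphi$, and $S([u]_h)\to S(u)$ in $L^2$ on the support
of $\varphi$. The second integrand equals
$$
S'([u]_h)[A]_h\cdot\nabla\varphi+S''([u]_h)\big([A]_h\cdot[\nabla u]_h\big)\varphi .
$$
Along a sequence $h\downarrow0$ it converges a.e.\ to the corresponding
expression in \eqref{renorm}. Here we use that $\nabla u=0$ a.e.\ where $u$
takes an exceptional value. By \eqref{A} and \eqref{twotimes} it is bounded by a
constant times $[e]_h+f(x,\nabla\varphi)$, which converges in $L^1$ on the
support of $\varphi$. The generalized dominated convergence theorem gives
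\eqref{renorm}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

In this section all cubes have the same center, which we translate to the origin.
We fix $k\in\R$ and $0<\rho<R\le1$ with $Q_R\Subset\Omega_T$, and put
$\delta:=R-\rho$ and $\hat\rho:=\rho+\delta/2$. The quantity to be iterated is
$$
X(k,R):=\iint_{Q_R\cap\{u>k\}}e+(u-k)^2+(u-k)^p\d x\d t .
$$
Choose $\eta\in C_0^\infty(K_R;[0,1])$ and $\psi\in C_0^\infty((-R,R);[0,1])$ with
$\eta=1$ on $K_{\hat\rho}$, $\psi=1$ on $(-\hat\rho,\hat\rho)$ and
$|\nabla\eta|+|\psi'|\le c/\delta$. Fix $\Theta\in C^2(\R;[0,1])$ with $\Theta=0$
on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$. For $\lambda>0$ we define
$$
S_\lambda(s):=\lambda\,\Theta\Big(\frac{s-k}{\lambda}\Big),\qquad
v_\lambda:=\eta\,\psi\,S_\lambda(u),
$$
and extend $v_\lambda$ by zero to $\R^{n+1}$. We also set
$$
\Sigma_\lambda:=Q_R\cap\{\lambda<u-k<2\lambda\},\qquad
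E_\lambda:=\iint_{\Sigma_\lambda}e\d x\d t
+(\lambda^2+\lambda^p)\,|Q_R\cap\{u>k+\lambda\}| .
$$
The sets $\Sigma_{2^j}$ are disjoint. Summing two geometric series, we see that
\begin{equation}\label{sumE}
\sum_{j\in\Z}E_{2^j}\le c\,X(k,R).
\end{equation}
The first lemma controls the time translations of $v_\lambda$ by the energy of
one strip.

\begin{lem}\label{lem:time}
For all $\lambda,s>0$ and $h:=\lambda^{2-q}s$ we have
$$
\iint|\nabla v_\lambda|^p\d x\d t\le c\,\delta^{-q}E_\lambda,\qquad
\lambda^{q-2}\iint|\Delta_hv_\lambda|^2\d x\d t\le c\,\delta^{-q}(s+s^{q'})E_\lambda .
$$
\end{lem}

\begin{proof}
We drop the index from $S_\lambda$ and $v_\lambda$. In $Q_R$ we have
\begin{equation}\label{S}
0\le S(u)\le\lambda\1_{\{u>k+\lambda\}},\qquad
|S'(u)|+\lambda|S''(u)|\le c\,\1_{\Sigma_\lambda}.
\end{equation}
Together with \eqref{Ae}, this proves the first estimate.

Let $w:=\psi S(u)$ and $\tilde A:=\psi S'(u)A$, both extended by zero to
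$K_R\times\R$, so that $v=\eta w$. Put $\varphi:=\eta^2[\Delta_hw]_{\bar h}$. Then
$|\varphi|\le\lambda$, and $\psi\varphi$ is admissible for every $h>0$. Testing
\eqref{renorm} with $\psi\varphi$ gives
\begin{equation}\label{tested}
-\iint w\,\partial_t\varphi\d x\d t
=\iint\big[\psi'S(u)-\psi S''(u)A\cdot\nabla u\big]\varphi\d x\d t
-\iint\tilde A\cdot\nabla\varphi\d x\d t .
\end{equation}
Let $N:=\lambda^{q-2}\iint|\Delta_hv|^2\d x\d t$, which is finite. After a shift
in time, the left-hand side of \eqref{tested} equals
$$
\frac1h\iint\eta^2|\Delta_hw|^2\d x\d t=\frac Ns .
$$
By \eqref{S} and \eqref{twotimes}, the first integral on the right is at most
$c\,\delta^{-1}E_\lambda$. In the second one we use
$$
\nabla\varphi=\eta^2[\Delta_h\nabla w]_{\bar h}+2[\Delta_hv]_{\bar h}\nabla\eta .
$$
Let $\tilde e:=e\1_{\Sigma_\lambda}$. From \eqref{twotimes} and \eqref{S} we get
$|\tilde A(x,t)\cdot\nabla w(x,t+\tau)|\le c(\tilde e(x,t)+\tilde e(x,t+\tau))$,
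and hence
$$
\iint\eta^2\big|\tilde A\cdot[\Delta_h\nabla w]_{\bar h}\big|\d x\d t
\le\frac ch\int_{-h}^h\iint\tilde e(x,t)+\tilde e(x,t+\tau)\d x\d t\d\tau
\le c\,E_\lambda .
$$
Since $|\Delta_hv|\le\lambda$ and $q>2$, we have $\|\Delta_hv\|_{L^q}^q\le N$.
H\"older's inequality and \eqref{Ae} therefore show that
$$
\iint\big|\tilde A\cdot\nabla\eta\,[\Delta_hv]_{\bar h}\big|\d x\d t
\le c\,\delta^{-1}E_\lambda^{1/q'}N^{1/q}.
$$
Altogether,
$$
N\le\frac{c\,s}{\delta}\big(E_\lambda+E_\lambda^{1/q'}N^{1/q}\big)
\le\frac N2+c\Big[\frac s\delta+\Big(\frac s\delta\Big)^{q'}\Big]E_\lambda ,
$$
and the second estimate follows.
\end{proof}

We now restrict these bounds to hyperplanes in order to build a cut-off function.

\begin{lem}\label{lem:cutoff}
There is $c_*=c_*(n,p,L)\ge1$ with the following property. If
\begin{equation}\label{Y}
Y:=c_*\delta^{-q-1}X(k,R)\le1,
\end{equation}
then there is a Lipschitz function $\zeta\colon\R^n\to[0,1]$ with $\zeta=1$ on
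$K_\rho$, $\zeta=0$ outside $K_{\hat\rho}$, and
$$
\iint_{Q_{\hat\rho}}(u-k)_+^q|\nabla\zeta|^q\d x\d t\le c\,\delta^{1-q}Y^{1+\theta}.
$$
\end{lem}

\begin{proof}
Fix $i\in\{1,\dots,n\}$ and write $x=(r,x')$, where $r=x_i$ and $x'\in\R^d$. For
a.e.\ $r$ define
$$
V_{\lambda,r}(y,\tau):=\lambda^{-1}v_\lambda\big(r,\lambda^{-2/d}y,\lambda^{2-q}\tau\big).
$$
Under this change of variables, $\mathrm{d}y\d\tau=\lambda^q\d x'\d t$. Since
$q=p+2p/d$, we obtain, with $h=\lambda^{2-q}s$,
\begin{align*}
\|\nabla V_{\lambda,r}\|_{L^p}^p&=\iint|\nabla_{x'}v_\lambda(r,x',t)|^p\d x'\d t,\\
\|\Delta_sV_{\lambda,r}\|_{L^2}^2&=\lambda^{q-2}\iint|\Delta_hv_\lambda(r,x',t)|^2\d x'\d t .
\end{align*}
We integrate in $r$ and apply Lemma \ref{lem:time}. As $\mu>q'$, this gives
$$
\int_\R Z[V_{\lambda,r}]\d r\le c\,\delta^{-q}E_\lambda
\Big[1+\int_0^\infty\frac{s+s^{q'}}{s^{1/2}+s^\mu}\frac{\mathrm{d}s}s\Big]
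\le c\,\delta^{-q}E_\lambda .
$$
By \eqref{sumE}, the function $Z_i(r):=\sum_{j\in\Z}Z[V_{2^j,r}]$ thus satisfies
$\int_\R Z_i\d r\le c_1\delta^{-q}X(k,R)$ for some $c_1=c_1(n,p,L)\ge1$. We take
$c_*:=4c_1$. Then $|\{Z_i>Y\}|\le\delta/4$, so each of the sets
$$
U_i^\pm:=\{r:\ \rho<\pm r<\hat\rho,\ Z_i(r)\le Y\}
$$
has measure at least $\delta/4$.

Let $r\in U_i^\pm$ and $H_r:=Q_{\hat\rho}\cap\{x_i=r\}$. On
$H_r\cap\{u>k+2\lambda\}$ we have $v_\lambda=\lambda$. Because
$Z[V_{2^j,r}]\le Y\le1$ for every $j$, Lemma \ref{lem:slice} shows that
\begin{align*}
\iint_{H_r}(u-k)_+^q\d x'\d t
&\le4^q\sum_{j\in\Z}2^{jq}\,\big|H_r\cap\{u>k+2^{j+1}\}\big|
\le4^q\sum_{j\in\Z}\big|\{V_{2^j,r}>\tfrac12\}\big|\\
&\le c\sum_{j\in\Z}Z[V_{2^j,r}]^{1+\theta}\le c\,Y^{1+\theta}.
\end{align*}
Let $\zeta_i\colon\R\to[0,1]$ be the Lipschitz function with $\zeta_i(0)=1$ and
$\zeta_i'=|U_i^-|^{-1}\1_{U_i^-}-|U_i^+|^{-1}\1_{U_i^+}$, and put
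$\zeta(x):=\prod_i\zeta_i(x_i)$. Then
$$
|\nabla\zeta|^q\le c\,\delta^{-q}\sum_{i=1}^n\1_{U_i^+\cup U_i^-}(x_i),
$$
and the claim follows from Fubini's theorem.
\end{proof}

With this cut-off function, the term of order $q$ in the Caccioppoli inequality
becomes superlinear in the energy.

\begin{lem}[Caccioppoli estimate]\label{lem:cacc}
If \eqref{Y} holds, then
\begin{align*}
\esssup_{|t|<\rho}\int_{K_\rho}(u-k)_+^2\d x&+\iint_{Q_\rho\cap\{u>k\}}e\d x\d t\\
&\le c\,Y^{1+\theta/q}+\frac c\delta\iint_{Q_R\cap\{u>k\}}1+(u-k)^2\d x\d t .
\end{align*}
\end{lem}

\begin{proof}
Let $\zeta$ be as in Lemma \ref{lem:cutoff}. Take
$\chi\in C_0^\infty((-\hat\rho,\hat\rho);[0,1])$ with $\chi=1$ on $(-\rho,\rho)$
and $|\chi'|\le c/\delta$. For $M>0$ define $S$ by $S(k)=0$ and
$S'(s)=\min\{(s-k)_+,M\}$. In \eqref{renorm} we take $\varphi$ to be
$\zeta\chi$ times a Lipschitz approximation of $\1_{\{t<t_1\}}$. For a.e.\ $t_1$
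we obtain in the limit, using \eqref{A},
\begin{align*}
\int_{K_R\times\{t_1\}}&S(u)\zeta\chi\d x
+\frac1L\iint_{\{t<t_1,\;k<u<k+M\}}e\,\zeta\chi\d x\d t\\
&\le\iint_{Q_{\hat\rho}\cap\{u>k\}}|A|(u-k)|\nabla\zeta|
+\tfrac12(u-k)^2|\chi'|+L\d x\d t .
\end{align*}
By H\"older's inequality, \eqref{Ae} and Lemma \ref{lem:cutoff}, the term
containing $A$ is at most
$$
c\,X(k,R)^{1/q'}\big(\delta^{1-q}Y^{1+\theta}\big)^{1/q}
=c\,\big(X(k,R)/\delta\big)^{1/q'}Y^{(1+\theta)/q}\le c\,Y^{1+\theta/q}.
$$
It remains to let $M\to\infty$ and to take the supremum over $t_1$.
\end{proof}

\section{Local boundedness of weak solutions}\label{sec:bounded}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We translate $z_o$ to the origin. For $j\ge0$ we set
$$
k_j:=k+1-2^{-j},\qquad\rho_j:=\tfrac R2(1+2^{-j}),\qquad
\delta_j:=\tfrac13(\rho_j-\rho_{j+1})=\tfrac{R}{12}2^{-j},
$$
and
$$
X_j:=X(k_j,\rho_j),\qquad Y_j:=c_*\delta_j^{-q-1}X_j,\qquad
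\vartheta:=\min\{\theta/q,\,p/n\}.
$$
We claim that
\begin{equation}\label{recursion}
Y_{j+1}\le c\,R^{-q-2}\,2^{(2q+2)j}\,Y_j^{1+\vartheta}.
\end{equation}
If $Y_j>1$, this follows from $X_{j+1}\le X_j$. Suppose that $Y_j\le1$, and write
$\rho':=\rho_j-\delta_j$, $\rho'':=\rho_j-2\delta_j$ and $w:=(u-k_j)_+$. Lemma
\ref{lem:cacc} with level $k_j$ and radii $\rho'<\rho_j$ gives
$$
\esssup_{|t|<\rho'}\int_{K_{\rho'}}w^2\d x\le c\,Y_j .
$$
We multiply $w$ by a standard cut-off function between $K_{\rho''}$ and
$K_{\rho'}$ and apply \eqref{embedding}. This yields
$$
\iint_{Q_{\rho''}}w^{p_\#}\d x\d t\le c\,Y_j^{p/n}\delta_j^{-p}X_j\le c\,Y_j^{1+p/n}.
$$
On $\{u>k_{j+1}\}$ we have $w>2^{-j-1}$. Since $\max\{2,p\}\le p_\#<q$, it
follows that
\begin{equation}\label{lower}
\iint_{Q_{\rho''}\cap\{u>k_{j+1}\}}1+w^2+w^p\d x\d t\le c\,2^{qj}\,Y_j^{1+p/n}.
\end{equation}
Now we use Lemma \ref{lem:cacc} with level $k_{j+1}$ and radii
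$\rho_{j+1}<\rho''$. This is allowed because $\rho''-\rho_{j+1}=\delta_j$ and
$X(k_{j+1},\rho'')\le X_j$. Combining the result with \eqref{lower}, we arrive at
$$
X_{j+1}\le c\,Y_j^{1+\theta/q}+c\,\delta_j^{-1}2^{qj}\,Y_j^{1+p/n}
\le c\,\delta_j^{-1}2^{qj}\,Y_j^{1+\vartheta}.
$$
Multiplication by $c_*\delta_{j+1}^{-q-1}$ proves \eqref{recursion}.

By Lemma \ref{lem:fast}, we have $Y_j\to0$ if $Y_0\le c^{-1}R^{(q+2)/\vartheta}$.
This is condition \eqref{small} with $\kappa:=q+1+(q+2)/\vartheta$ and a suitable
$\epsilon$. In that case
$$
|Q_{R/2}\cap\{u>k+1\}|\le LX_j\le LY_j\to0,
$$
which is the second assertion.

By dominated convergence, \eqref{small} holds for all large $k$. Hence $u$ is
locally bounded from above. Finally, $-u$ solves an equation of the same type,
with the vector field $-A(x,t,-u,-\xi)$ and the integrand $f(x,-\xi)$. Thus $u$
is also locally bounded from below.
\end{proof}

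\section{Unbounded weak solutions}\label{sec:examples}

From now on $\Omega=(-1,1)^n$, and $q$ is no longer given by \eqref{exponents}.
Constants may also depend on $q$ and on the exponents $p_i$.

\subsection{Existence and comparison}\label{sec:existence}
We use standard facts from the theory of monotone operators, see
\cite[Chapter 2, \S1 and Chapter 3, \S1]{Li}. Let $P\subset\R^n$ be an open box,
$I=(t_0,t_1)$ a bounded interval, and $1<p_i\le p_n=q$ with $q>2$. Set
$$
\mathcal X(P\times I):=\big\{v\in L^1(I;W_0^{1,1}(P)):\
\partial_iv\in L^{p_i}(P\times I)\text{ for all }i\big\}.
$$
Poincar\'e's inequality in the variable $x_n$ gives
$\mathcal X\subset L^q\subset L^2$, and so $L^{q'}\subset\mathcal X'$. Let
$F(x,t,\xi)$ be measurable in $(x,t)$, convex and $C^1$ in $\xi$, and comparable
to $1+\sum_i|\xi_i|^{p_i}$. Suppose that $G\in C(\bar I;L^2(P))$,
$\partial_iG\in L^{p_i}$, $\partial_tG\in L^{q'}$ and $u_0\in L^2(P)$. Then there
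is $u\in(G+\mathcal X)\cap C(\bar I;L^2(P))$ with
$$
\partial_tu=\nabla\cdot D_\xi F(x,t,\nabla u)\quad\text{in }\mathcal X',
\qquad u(t_0)=u_0,
$$
and $u-G$ may be used as a test function. We call $u$ the solution with data
$(G,u_0)$.

Moreover, let $w$ be a subsolution and $u$ a solution, both in $C(\bar I;L^2(P))$
and with $\partial_iw,\partial_iu\in L^{p_i}$. If $(w-u)_+\in\mathcal X$ and
$w(t_0)\le u(t_0)$, then $w\le u$. This follows from monotonicity upon testing
the mollified equations with $([w-u]_h)_+$.

\subsection{Pulses along a line}
The first example rests on a scaling that leaves the variable $x_n$ unchanged.

\begin{proof}[Proof of Theorem \ref{thm:ortho}]
Let $q:=p_n$ and $a_i:=(q-p_i)/p_i$, so that $a_n=0$. By assumption,
$$
\sigma:=\sum_{i=1}^na_i-2=\frac{nq}{\bar p}-(n+2)>0 .
$$
Equation \eqref{ortho} is invariant under the transformation
$$
w\mapsto w_\lambda(x,t):=\lambda\,
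w\big(\lambda^{a_1}x_1,\dots,\lambda^{a_n}x_n,\lambda^{q-2}(t-1)\big),
\qquad\lambda\ge1.
$$
Fix a nonnegative function $g\in C_0^\infty((-1,1)^{n-1}\times(0,1))$ of the
variables $(x_1,\dots,x_{n-1},t)$ that does not vanish identically. Let $U$ be
the solution to \eqref{ortho} in $\Omega\times(0,1)$ with data $(g,0)$. Its trace
on $\{x_n=1\}$ is $g$, so $U$ is positive on a set of positive measure. Hence
there are $a<1$ and $c_0>0$ such that $U>c_0$ on a subset of
$[-a,a]^n\times[0,a]$ of positive measure.

A change of variables gives
\begin{equation}\label{pulse}
\sup_t\int_\Omega g_\lambda^2\d x+\iint_{\Omega\times(0,2)}
|\partial_tg_\lambda|^{q'}+\sum_{i=1}^n|\partial_ig_\lambda|^{p_i}\d x\d t
=C(g)\,\lambda^{-\sigma}.
\end{equation}
Therefore $G:=\sum_{j\ge1}g_{2^j}$ has the properties required in Section
\ref{sec:existence}. Let $u$ be the solution to \eqref{ortho} in
$\Omega\times(0,2)$ with data $(G,0)$. It is a weak solution in the sense of
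Definition \ref{def}, and $u\ge0$ by comparison.

For $\lambda=2^j$, the function $U_\lambda$ solves \eqref{ortho} in
$$
\prod_{i=1}^n(-\lambda^{-a_i},\lambda^{-a_i})\times(1,1+\lambda^{2-q})
\subset\Omega\times(0,2).
$$
At time $t=1$ and on the faces orthogonal to $e_1,\dots,e_{n-1}$ we have
$U_\lambda=0\le u$. On the faces $\{x_n=\pm1\}$ we have
$U_\lambda=g_\lambda\le G=u$. By comparison, $u\ge U_\lambda$ in this cylinder.
Consequently
$$
\esssup_{[-a,a]^n\times[1,1+a]}u\ge c_02^j\qquad\text{for every }j .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency is contained in Theorem \ref{thm:main}. Suppose that
$p\ge\frac{2n}{n+2}$ and $q>p\frac{n+1}{n-1}$. Then $q>2$, and Theorem
\ref{thm:ortho} applies with $p_1=\dots=p_{n-1}=p$ and $p_n=q$, because
$\sigma=(n-1)(q-p)/p-2>0$.

If $p<\frac{2n}{n+2}$, we take $f(\xi)=1+|\xi|^p/p$ and the classical solution
$$
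u=C\Big(\frac{(1-t)_+}{|x|^p}\Big)^{\frac1{2-p}},\qquad
C^{2-p}=(2-p)\Big(\frac p{2-p}\Big)^{p-1}\Big(n-\frac p{2-p}\Big),
$$
of the parabolic $p$-Laplace equation. It has finite energy since
$\frac{2p}{2-p}<n$. Its flux through $\{|x|=r\}$ tends to zero with $r$, so it is
a weak solution across $\{x=0\}$.
\end{proof}

\begin{rem}
If $\sigma=0$, then by \eqref{pulse} the solutions with data $(g_\lambda,0)$ have
energy bounded independently of $\lambda$, while their supremum over a fixed
compact set is at least $c_0\lambda$. At the endpoint in \eqref{range} there is
thus no bound for $u$ in terms of the size of its energy alone. This explains
the form of condition \eqref{small}.
\end{rem}

\subsection{Moving bumps}
If $f$ depends on time, a small bump can be carried across the domain with little
loss. Albritton and Dong \cite{AlDo} used moving subsolutions of this kind for
equations with divergence-free drifts. Here the transport is produced by a convex
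integrand.

\begin{proof}[Proof of Theorem \ref{thm:time}]
Define $\gamma>0$ by $3n(\gamma p')^{p-1}=1$. For $j\ge j_0$ let
$$
\lambda_j:=2^j,\qquad\ell_j:=\lambda_j^{-(q-p)/p},\qquad\tau_j:=\lambda_j^{2-q},
\qquad t_j:=1-\sum_{i\ge j}\tau_i,\qquad I_j:=(t_j,t_{j+1}),
$$
where $j_0$ is so large that $t_{j_0}>0$ and $\gamma^{-1/p'}\ell_{j_0}<1$. Since
$q>p\frac{n+2}{n}$, the numbers
$\epsilon_j:=\lambda_j\ell_j^{n/2}$ decay geometrically. We omit the index $j$
where possible.

\emph{Step 1: a subsolution.} For $t\in I_j$ we put
$$
w:=\lambda\big(1-s-\gamma|y|^{p'}\big)_+,\qquad s:=\frac{t-t_j}{\tau},\qquad
y:=\frac{x-(4s-2)e_n}{\ell}.
$$
This function is Lipschitz and vanishes in $\Omega$ at both endpoints of $I_j$.
It equals $\lambda/2$ at the point $(0,t_j+\tau/2)$. The field
$$
B:=\frac4\tau\,x_1\big(\partial_1w\,e_n-\partial_nw\,e_1\big)
$$
satisfies $B\cdot\nabla w=0$ and $\nabla\cdot B=-\frac4\tau\partial_nw$ in the
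sense of distributions. Hence
\begin{equation}\label{dtw}
\partial_tw=-\lambda^{q-1}\1_{\{w>0\}}+\nabla\cdot B .
\end{equation}
On $\{w>0\}$ we have
$|\nabla w|^{p-2}\nabla w=-(\gamma p'\lambda/\ell)^{p-1}y$, and three times this
field has divergence $-\lambda^{q-1}$. It points inwards on the boundary of
$\{w>0\}$, where its distributional divergence is therefore a nonnegative
measure. It follows that
\begin{equation}\label{subsol}
\partial_tw\le\nabla\cdot J,\qquad J:=3|\nabla w|^{p-2}\nabla w+B .
\end{equation}
On $\{w>0\}$ we also have $|y|\le c$,
$|\nabla w|^p=(\gamma p')^p\lambda^q|y|^{p'}$ and
$|B|\le c\lambda^{q-1}|y|^{p'}$. Thus
\begin{equation}\label{B}
|B|\le c\,|\nabla w|^{p/q'},\qquad
\iint_{\Omega\times I_j}|\nabla w|^p\d x\d t\le c\,\lambda^q\ell^n\tau=c\,\epsilon_j^2 .
\end{equation}

\emph{Step 2: the integrand.} Choose $\nu_j\in(0,1]$ with
$\nu_j|\nabla w|^{q-p}\le1$ on $\Omega\times I_j$, and let
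$$
J_0:=J-|\nabla w|^{p-2}\nabla w-\nu_j|\nabla w|^{q-2}\nabla w .
$$
Then $|\nabla w|^p\le J_0\cdot\nabla w\le2|\nabla w|^p$. Set $m(x,t):=q$ where
$|\nabla w|>1$ and $m(x,t):=p$ elsewhere. Since $p/q'\ge p-1$, \eqref{B} gives
$|J_0|\le c|\nabla w|^{p/m'}$ in both cases. Therefore
$$
b:=\frac{J_0}{(J_0\cdot\nabla w)^{1/m'}}\quad\text{if }\nabla w\ne0,
\qquad b:=0\quad\text{otherwise},
$$
is bounded independently of $j$. For $t\in I_j$ we define
$$
f(x,t,\xi):=1+\frac1p|\xi|^p+\frac{\nu_j}q|\xi|^q+\frac1m|b\cdot\xi|^m .
$$
For all other times we let $f:=1+\frac1p|\xi|^p+\frac1q|\xi|^q$. This integrand
has the properties stated in the theorem. By the choice of $b$ we have
$D_\xi f(x,t,\nabla w)=J$, so $w$ is a subsolution by \eqref{subsol}.
Furthermore,
$$
B=D_\xi f(x,t,\nabla w)-3|\nabla w|^{p-2}\nabla w,\qquad
|b\cdot\nabla w|^m=J_0\cdot\nabla w .
$$
Applying Young's inequality to each summand of $B$, we get for $f_0:=f-1$
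\begin{equation}\label{young}
f_0(x,t,\nabla w)\le c|\nabla w|^p,\qquad
|B\cdot\xi|\le\tfrac12f_0(x,t,\xi)+c|\nabla w|^p .
\end{equation}

\emph{Step 3: the solution.} On each $I_j$ the integrand is comparable to
$1+|\xi|^q$, so Section \ref{sec:existence} applies with all $p_i=q$. We set
$u:=0$ for $t\le t_{j_0}$. Inductively, we let $u$ be the solution on
$\Omega\times I_j$ with data $(w,u(t_j))$. By comparison, $u\ge w\ge0$ for every
$j$. Hence $u$ is essentially unbounded in every neighborhood of the point
$(0,1)$.

To bound the energy we test with $\tilde u:=u-w$. By convexity,
$$
D_\xi f(x,t,\nabla u)\cdot\nabla\tilde u\ge f_0(x,t,\nabla u)-f_0(x,t,\nabla w).
$$
Using also \eqref{dtw}, \eqref{B}, \eqref{young} and
$B\cdot\nabla\tilde u=B\cdot\nabla u$, we find for $t\in\bar I_j$
$$
\|\tilde u(t)\|_{L^2}^2+\int_{t_j}^t\int_\Omega f_0(x,s,\nabla u)\d x\d s
\le\|\tilde u(t_j)\|_{L^2}^2+c\,\epsilon_j^2
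+c\,\epsilon_j\sup_{I_j}\|\tilde u\|_{L^2}.
$$
Here we used $\lambda^{q-1}\tau\ell^{n/2}=\epsilon_j$ for the first term in
\eqref{dtw}. The function $\tilde u$ is continuous in $L^2(\Omega)$ across each
$t_j$, and $\sum_j\epsilon_j<\infty$. We add these inequalities and absorb the
supremum. Since $\|w(t)\|_{L^2}\le c\,\epsilon_j$ on $I_j$, this gives
$$
\sup_{t<1}\|u(t)\|_{L^2}^2+\iint_{\Omega\times(0,1)}f(x,t,\nabla u)\d x\d t<\infty .
$$

As in \eqref{Ae}, the flux belongs to $L^{q'}(\Omega\times(0,1))$. Therefore
$u(t)$ converges weakly in $L^2(\Omega)$ to some $u_1$ as $t\uparrow1$. On
$\Omega\times(1,2)$ we let $u$ be the solution with data $(0,u_1)$. An admissible
$\varphi$ belongs to $C([0,2];L^2(\Omega))$. It also lies in
$L^q(I;W^{1,q}_0(\Omega))$ for $I=I_j$ and for $I=(1,2)$. We test with $\varphi$
on each of these intervals and add the results. The boundary terms in time
cancel, at $t=1$ because of the weak convergence. The sum of the flux terms
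converges, since
$|D_\xi f(x,t,\nabla u)\cdot\nabla\varphi|\le
c(f(x,t,\nabla u)+f(x,t,\nabla\varphi))$. Thus \eqref{weak} holds, and $u$ is a
weak solution in $\Omega\times(0,2)$.
\end{proof}

\end{document}
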